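# The sharp range of the almost sure local limit theorem for homogeneous fragmentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Rouault found almost sure asymptotics for the number of fragments of size about $e^{-t\Phi'(p)}$ in a homogeneous fragmentation, uniformly for $p$ in compact sets below a critical value $\bar p$. We show that, for nondecreasing $h$, their formula holds almost surely up to $p=\bar p-h(t)t^{-2/3}$ if and only if $\int^\infty dt/(t\,h(t)^3)<\infty$. The same test holds for branching random walks and branching Brownian motion. In the last case it proves a conjecture of Flath and identifies the exact threshold, which lies well below the conjectured range.

## 1. Introduction

### 1.1 Setting

Let $(X_j(t))_j$ be a homogeneous fragmentation of a unit mass, without erosion. Its dislocation measure $\nu\ne0$ may be infinite. It satisfies $\int(1-s_1)\,\nu(d\mathbf s)<\infty$, and $\sum s_j=1$ holds $\nu$-a.e. We assume that $\nu$ is *non-geometric*: there is no $r>1$ such that, $\nu$-a.e., all nonzero $s_j$ are integer powers of $r$. Sums run over nonzero masses. Put
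$$\underline p=\inf\Big\{p>-1:\int\sum_{j\ge2}s_j^{p+1}\,\nu(d\mathbf s)<\infty\Big\},\qquad \Phi(p)=\int\Big(1-\sum_js_j^{p+1}\Big)\nu(d\mathbf s),$$
and let $\bar p>0$ solve $\Phi(p)=(p+1)\Phi'(p)$. The additive martingales are $M(p,t)=e^{t\Phi(p)}\sum_jX_j(t)^{p+1}$, and the derivative martingale is $M'(t)=\partial_pM(\bar p,t)$.

Fix a Riemann integrable $f\ge0$ with compact support and $\int f>0$. For $p\in(\underline p,\bar p)$, define $R_t(p)$ by
$$\sum_jf\big(\log X_j(t)+t\Phi'(p)\big)=R_t(p)\,M(p,\infty)\,\frac{e^{t((p+1)\Phi'(p)-\Phi(p))}}{\sqrt{2\pi t|\Phi''(p)|}}\int f(y)e^{-(p+1)y}\,dy .$$
Almost surely $M(\cdot,\infty)$ has no zero in this interval (see Section 8).

### 1.2 Previous results

Bertoin and Rouault [BR, Theorem 3], building on Biggins [Bi], proved the following.

> **Theorem (Bertoin–Rouault).** Uniformly on compact subsets of $(\underline p,\bar p)$, we have $M(p,t)\to M(p,\infty)$ almost surely and in mean, and $M(p,\infty)(R_t(p)-1)\to0$ almost surely.

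This covers fragments whose logarithms are at distance of order $t$ from that of the largest fragment, which was located in [KLM]. At sublinear distances, the best results I know concern related models.

* For branching random walks, Madaule [M] proved that the limit of the additive martingale, divided by the distance to the critical parameter, converges in probability to twice the limit of the derivative martingale. Pain [P] studied near-critical parameters depending on time. Chen and Pain [CP] made Madaule's convergence almost sure for branching Brownian motion.
* For branching Brownian motion, Flath [F] found the asymptotics *in probability* of the number of particles within distance $x=o(t)$ of the front. He showed that the convergence is not almost sure when $x=O(t^{1/3})$. He conjectured that it is almost sure when $x$ grows faster than $t^{1/2}$ [F, Conjecture 1.6]. Berestycki, Chataignier and Flath [BCF] record this conjecture and raise the question of when the convergence is almost sure.

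### 1.3 New results

Throughout, $h:[1,\infty)\to(0,\infty)$ is nondecreasing, $h(t)=o(t^{2/3})$, and
$$I(h)=\int_1^\infty\frac{dt}{t\,h(t)^3}.$$

**Theorem 1.** *Let $p_0\in(\underline p,\bar p)$ and $p(t)=\bar p-h(t)t^{-2/3}$.*

1. *If $I(h)<\infty$, then $\sup_{p_0\le p\le p(t)}|R_t(p)-1|\to0$ almost surely.*
2. *If $I(h)=\infty$, then $\limsup_{t\to\infty}R_t(p(t))=\infty$ almost surely.*
3. *Almost surely, $M(p,\infty)/(\bar p-p)\to-2M'(\infty)\in(0,\infty)$ as $p\uparrow\bar p$.*

No hypothesis on $\nu$ is added to those of [BR]. For example, the Bertoin–Rouault formula holds almost surely up to $\bar p-t^{-2/3}(\log t)^\alpha$ exactly when $\alpha>1/3$.

We prove a more general statement. Consider a system of at most countably many particles with positions $V_j(t)\in\mathbb R$, started from one particle at $0$ and adapted to a filtration $(\mathcal F_t)$. Set
$$A_t(z)=\sum_je^{-(1-z)V_j(t)}.$$
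We assume the following for some $\rho\in(0,1/4]$, with $\Sigma=\{z\in\mathbb C:|\Re z|<\rho\}$.

* **(A1)** Given $\mathcal F_s$, the particles at time $s$ generate independent copies of the system, shifted to their positions.
* **(A2)** $\mathbb E[A_t(\pm\rho)^2]<\infty$ for all $t$. Almost surely, $A_t(\pm\rho)$ is locally bounded in $t$, and $t\mapsto A_t(z)$ is right-continuous for all $z\in\Sigma$.
* **(A3)** $\mathbb EA_t(z)=e^{t\psi(z)}$, where $\psi$ is analytic on $\Sigma$, $\psi(0)=\psi'(0)=0$, $\sigma^2:=\psi''(0)>0$, and $\Re\psi(i\xi)<0$ for real $\xi\neq0$.

Write $W_t(\lambda)=e^{-t\psi(\lambda)}A_t(\lambda)$ and $D=\lim_{t\to\infty}\sum_jV_j(t)e^{-V_j(t)}$. A *test function* is a Borel function $\phi$ that is continuous almost everywhere and satisfies $|\phi(w)|\le Ce^{-c|w|}$ for some $C,c>0$. For $\lambda\in(0,\rho)$, define the positive measure
$$\Lambda_{t,\lambda}(\phi)=\frac{\sigma\sqrt{2\pi t}}{2\lambda}\sum_je^{-(1-\lambda)V_j(t)-t\psi(\lambda)}\,\phi\big(V_j(t)-t\psi'(\lambda)\big).$$

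**Theorem 2.** *Assume (A1)–(A3).*

1. *Let $I(h)<\infty$. Almost surely, $\Lambda_{t,\lambda}(\phi)\to D\int\phi$ for every test function $\phi$ and along every sequence $(t,\lambda)$ such that*
$$t\to\infty,\qquad\lambda\to0,\qquad\liminf\lambda t^{2/3}/h(t)>0.\tag{1}$$
2. *Let $I(h)=\infty$, let $\lambda_t\asymp h(t)t^{-2/3}$ be deterministic, and let $\phi\ge0$ be a test function with $\int\phi>0$. Then $\limsup_t\Lambda_{t,\lambda_t}(\phi)=\infty$ almost surely on survival.*
3. *Almost surely, $W_\infty(\lambda)/(2\lambda)\to D$ as $\lambda\downarrow0$.*

Section 8 also gives the discrete-time version.

**Corollary 3.** *Consider binary branching Brownian motion with variance $1$, drift $1$ and branching rate $1/2$. Let $N(t,x)$ be the number of particles in $(-\infty,x]$ at time $t$. If $I(h)<\infty$, then almost surely*
$$\frac{N(t,x)}{\sqrt{2/\pi}\;x\,t^{-3/2}\,e^{x-x^2/(2t)}}\longrightarrow D\qquad\text{whenever }t\to\infty\text{ and }t^{1/3}h(t)\le x=o(t).$$
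*If $I(h)=\infty$, the upper limit of this ratio along $x=t^{1/3}h(t)$ is almost surely infinite.*

This proves Flath's conjecture and strengthens his negative result. Parts 1 and 2 of the theorems are the main contribution. Part 3 is a by-product, already known for branching Brownian motion [CP].

**Method.** We express $A_t(z)$ through a martingale $L_t(z)$ that converges on a full complex neighbourhood of the critical point. We then subtract a reflected term $A_t(z^*)$, where $\psi(z^*)=\psi(z)$, and invert the transform along a wedge. Complex martingales and Cauchy's formula are used as in [Bi] and [CP]. The barriers come from Aïdékon and Shi [AS], who also showed that exceptionally low particles can destroy almost sure convergence.

## 2. Quoted results

At integer times the system is a supercritical branching random walk in the boundary case. Put $V_*(k)=\min_jV_j(k)$, with $\min\emptyset=\infty$. The variables $\sum_je^{-V_j(1)}$ and $\sum_jV_j(1)_+e^{-V_j(1)}$ are square integrable by (A2), and $\sigma^2<\infty$. So the hypotheses of [AS] and [H] hold. We use four facts, all stated in [H, Sections 1–2].

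**(F1) Many-to-one formula.** There is a centred random walk $S$, with $S_0=0$ and variance $\sigma^2$, such that for $F\ge0$
$$\mathbb E\sum_je^{-V_j(k)}F(\text{ancestral positions of $j$ at times }1,\dots,k)=\mathbb EF(S_1,\dots,S_k).$$

**(F2) Ballot estimates** ([AS]; [H, Fact 2.1]). For $a,y\ge0$, $b\ge-a$ and $k\ge1$,
$$\mathbb P\Big(\min_{l\le k}S_l\ge-a\Big)\le C_ak^{-1/2},$$
$$\mathbb P\Big(\min_{l\le k}S_l\ge-a,\ \min_{k/2\le l\le k}S_l\ge b,\ S_k-b\in[y,y+1]\Big)\le C_a(1+y)k^{-3/2}.$$

**(F3) Derivative martingale** (Biggins–Kyprianou, Aïdékon; see [H, Section 1]). The limit $D$ exists along the integers and is almost surely positive on survival.

**(F4) Hu's test** [H, Theorem 1.1]. Let $g\uparrow\infty$. Conditionally on survival, the event that $V_*(k)<\frac12\log k-g(k)$ for infinitely many integers $k$ has probability $0$ or $1$, according as $\int^\infty dt/(te^{g(t)})$ converges or diverges.

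## 3. Martingale estimates

In Sections 3–6 we assume $I(h)<\infty$, so $h\uparrow\infty$. Replacing $h(t)$ by $\min(h(t),1+\log t)$ keeps $I(h)$ finite and weakens (1). We may therefore assume $h(t)\le1+\log t$.

The letter $T$ denotes a power of $2$ with $T\ge4$. Put
$$b_T=\tfrac12\log T-3\log h(T).$$
Then $0\le b_T\le\log T$ for large $T$, and $\sum_Th(T)^{-3}<\infty$.

For $z\in\Sigma$ define
$$L_t(z)=A_t(z)-1-\psi(z)\int_0^tA_u(z)\,du.\tag{2}$$
We have $|A_t(z)|\le A_t(\rho)+A_t(-\rho)$, and $e^{-t\psi(z)}A_t(z)$ is a square integrable martingale. Hence $L_t(z)$ is a right-continuous square integrable martingale, analytic in $z$. Moreover $\mathbb E|L_1(z)|^2$ is locally bounded in $z$.

**Lemma 4.** *Almost surely, the following hold.*

*(a) $\inf_{k\in\mathbb N}V_*(k)>-\infty$, $\ A_T(0)=O(T^{-1/3})$, and $A_t(0)+A_t(-\rho/2)=O(t^2)$ as $t\to\infty$.*

*(b) There is an analytic function $L_\infty$ on $\Sigma$, with $L_\infty'(0)=D$, such that $\sup_K|L_t-L_\infty|=O((1+t)^{-1/5})$ for every compact $K\subset\Sigma$.*

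*(c) As $T\to\infty$,*
$$\varepsilon_T:=\sup_{T/2\le u\le2T}\ \sup_{|z|\le\rho/2}\big|e^{(1-z)b_T}(L_u(z)-L_{T/2}(z))\big|\longrightarrow0 .$$

*Proof.* (a) The maximal inequality for the nonnegative martingale $A_k(0)$ gives $\mathbb P(\inf_kV_*(k)<-a)\le e^{-a}$.

Let $\Omega_{a,k}=\{V_*(l)\ge-a\text{ for }l=0,\dots,k\}$. By (F1) and (F2),
$$\mathbb E[A_T(0);\Omega_{a,T}]\le C_aT^{-1/2}.$$
For $q\in\{0,-\rho/2\}$, Doob's inequality gives $\mathbb E\sup_{u\le1}A_u(q)<\infty$. So by (A1),
$$\mathbb E\Big[\sup_{k\le t\le k+1}A_t(q);\Omega_{a,k}\Big]\le C\,\mathbb E[A_k(q);\Omega_{a,k}]\le Ce^a\,\mathbb EA_k(0)=Ce^a .$$
Multiply these two bounds by $T^{1/3}$ and $k^{-2}$ respectively, sum, and let $a\to\infty$. This proves (a).

For (b) and (c), fix $a>0$, $b\ge-a$ and $T$. Let $\tau$ be the first integer $k$ such that either $V_*(k)<-a$, or both $k\ge T/4$ and $V_*(k)<b$. We claim that, for compact $K\subset\Sigma$,
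$$\mathbb E\sup_{T/2\le u\le2T}\ \sup_{z\in K}\big|e^{(1-z)b}\big(L_{u\wedge\tau}(z)-L_{(T/2)\wedge\tau}(z)\big)\big|^2\le C_{a,K}\,e^bT^{-1/2}.\tag{3}$$

By (A1),
$$L_{k+1}(z)-L_k(z)=\sum_je^{-(1-z)V_j(k)}L_1^{(j)}(z),$$
where, given $\mathcal F_k$, the $L_1^{(j)}$ are independent centred copies of $L_1$. Note that $2(1-\Re z)\ge3/2$. For integers $k\ge T/2$, (F1) and (F2) therefore give
$$\begin{aligned}
\mathbb E\big[|e^{(1-z)b}(L_{k+1}(z)-L_k(z))|^2;\tau>k\big]
&\le C\,\mathbb E\Big[\sum_je^{-\frac32(V_j(k)-b)};\tau>k\Big]\\
&\le Ce^b\,\mathbb E\Big[e^{-(S_k-b)/2};\ \min_{l\le k}S_l\ge-a,\ \min_{k/2\le l\le k}S_l\ge b\Big]\\
&\le C_ae^bk^{-3/2},
\end{aligned}$$
locally uniformly in $z$. Sum over $T/2\le k<2T$ and apply Doob's inequality. This gives the bound in (3) for each fixed $z$, locally uniformly.

If $\gamma$ is a rectangle in $\Sigma$ surrounding $K$, Cauchy's formula gives $\sup_K|F|^2\le C\int_\gamma|F|^2|dz|$ for every analytic $F$. This proves (3).

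(b) Take $b=-a$ in (3), multiply by $T^{2/5}$, and sum over $T$. On the event $\{\inf_kV_*(k)\ge-a\}$ we get
$$\sup_{T/2\le u\le2T}\sup_K|L_u-L_{T/2}|=o(T^{-1/5})\quad\text{a.s.}$$
Sum over dyadic blocks, let $a\to\infty$, and exhaust $\Sigma$ by compact sets. This gives the convergence and its rate. Since $\psi(0)=\psi'(0)=0$, we have $L_t'(0)=\sum_jV_j(t)e^{-V_j(t)}$. Thus $L_\infty'(0)=D$.

(c) Take $b=b_T$. The right side of (3) is then $Ch(T)^{-3}$, which is summable. It remains to remove the stopping time. Apply (F4) with $g(t)=3\log h(t/2)-\log2$. Almost surely, for large $T$ and all integers $k\in[T/4,2T]$,
$$V_*(k)\ge\tfrac12\log k-3\log h(k/2)+\log2\ge b_T .$$
On extinction this inequality is trivial. Hence $\tau>2T$ for all large $T$ on $\{\inf_kV_*(k)\ge-a\}$. Let $a\to\infty$. ∎

**Sections 4–6 are deterministic.** We fix an outcome for which Lemma 4 and the path properties in (A2) hold. Constants $C,c>0$ may depend on this outcome and on the sequence in (1).

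## 4. Reflection

Solving the linear equation (2) gives, for $0\le s\le t$ and with the argument $z$ omitted,
$$A_t=e^{(t-s)\psi}A_s+(L_t-L_s)+\psi\int_s^te^{(t-u)\psi}(L_u-L_s)\,du.\tag{4}$$
Taking $s=0$ and writing $\tilde L_u=L_u-L_\infty$, we get
$$A_t=e^{t\psi}(1+L_\infty)+\tilde L_t+\psi\int_0^te^{(t-u)\psi}\tilde L_u\,du.\tag{5}$$

Near $0$ write $\psi=\omega^2$, where $\omega$ is analytic and $\omega'(0)\neq0$. Define $z^*=\omega^{-1}(-\omega(z))$. This map is analytic near $0$, and
$$\psi(z^*)=\psi(z),\qquad z^*=-z+O(|z|^2).$$
Choose $\eta>0$ so small that, for $|z|\le2\eta$:

* $z^*$ is defined and $|z|,|z^*|\le\rho/4$;
* $\Re z^*\le0$ whenever $|\arg z|\le\pi/3$;
* $|\psi''(z)-\sigma^2|\le\sigma^2/4$.

Let $Q_\lambda(\zeta)=\psi(\lambda+\zeta)-\psi(\lambda)-\psi'(\lambda)\zeta$. Taylor's formula and the last condition give
$$\Re Q_\lambda(\zeta)\le-\frac{\sigma^2|\zeta|^2}8\qquad\text{if }0\le\lambda\le\eta,\quad|\lambda+\zeta|\le2\eta,\quad\frac\pi3\le|\arg\zeta|\le\frac\pi2.\tag{6}$$
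For $|z|\le2\eta$ with $|\arg z|\le\pi/3$, Lemma 4(a) gives
$$|A_t(z^*)|\le Ct^2\quad(t\ge1),\qquad|A_T(z^*)|\le CA_T(0)\le CT^{-1/3}.\tag{7}$$

For analytic $F$ on $\Sigma$, put $\nabla F(z)=F(z)-F(z^*)$ and $\|F\|=\sup_{|z|\le\rho/2}|F(z)|$. For $|z|\le2\eta$, Cauchy's estimates give
$$|\nabla F(z)|\le C|z|\,\|F\|,\qquad\Big|\nabla F(z)-\frac{2F'(0)}{\sigma^2}\psi'(z)\Big|\le C|z|^2\|F\|.\tag{8}$$
Apply $\nabla$ to (5), using $\psi(z^*)=\psi(z)=O(|z|^2)$ and Lemma 4(b). For $t\ge1$ and $|z|\le2\eta$ we obtain
$$\Big|\nabla A_t(z)-\frac{2D}{\sigma^2}\psi'(z)e^{t\psi(z)}\Big|\le C\Big(|z|^2|e^{t\psi(z)}|+|z|t^{-1/5}+|z|^3\int_0^t|e^{(t-u)\psi(z)}|\,u^{-1/5}du\Big).\tag{9}$$

**Proof of Theorem 2, part 3.** For $\lambda\in(0,\eta]$ we have $\psi(\lambda)\asymp\lambda^2$. By (5), the limit $W_\infty(\lambda)$ exists, and
$$\sup_{t\ge0}\ \sup_{0<\lambda\le\eta}W_t(\lambda)<\infty.\tag{10}$$
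Take $z=\lambda$ in (9), multiply by $e^{-t\psi(\lambda)}$, and let $t\to\infty$. The term $A_t(\lambda^*)$ disappears by (7). Since
$$\lambda^3\int_0^\infty e^{-c\lambda^2u}u^{-1/5}\,du=C\lambda^{7/5},\tag{11}$$
we find $W_\infty(\lambda)=2D\lambda+O(\lambda^{7/5})$. ∎

## 5. The contour estimate

Fix a sequence $(t,\lambda)$ satisfying (1), and put $x=t\psi'(\lambda)$. Far enough along the sequence,
$$x\sim\sigma^2\lambda t,\qquad x\ge ct^{1/3}h(t),\qquad\lambda t^{-1/2}\asymp xt^{-3/2}\ge ct^{-7/6}.$$
Fix $r_0\in(0,\eta]$. Let $\Gamma$ be the wedge $\{\lambda+re^{\pm i\pi/3}:0\le r\le r_0\}$, oriented upwards. For real $w$ put
$$G(z)=\exp\big(-t\psi(\lambda)-(z-\lambda)(x+w)\big).$$
Call a quantity *negligible* if it is $o(\lambda t^{-1/2})$ uniformly in $|w|\le t^{1/10}$. In particular, $O(t^{-6/5})$ is negligible.

**Proposition 5.** *Uniformly in $|w|\le t^{1/10}$,*
$$\frac1{2\pi i}\int_\Gamma A_t(z)G(z)\,dz=\frac{2\lambda}{\sigma\sqrt{2\pi t}}\,(D+o(1)).$$

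*Proof.* **Step 1: a kernel bound.** For $z\in\Gamma$ and $0\le u\le t$, put $r=|z-\lambda|$ and $P_u(z)=|e^{(t-u)\psi(z)}G(z)|$. Then
$$\log P_u(z)=-u\psi(\lambda)+(t-u)\Re Q_\lambda(z-\lambda)-\frac r2\Big(\frac utx+w\Big).$$
Let $\ell_u=(1-u/t)\sqrt t+(u/t)x$, so that $\ell_u\ge ct^{1/3}$. Use (6), the inequality $(t-u)r^2\ge(1-u/t)r\sqrt t-1$, and $|w|+\log t=o(\ell_u)$. For any fixed $C_0\geq 0$ and large $t$, these give
$$e^{C_0r\log t}P_u(z)\le C\exp\big(-cu\lambda^2-c(t-u)r^2-cr\ell_u\big).\tag{12}$$

**Step 2: the main term.** Substitute $z=\lambda+v/\sqrt t$. Dominated convergence, justified by (12) with $u=0$, gives
$$\frac{\sqrt t}{2\pi i}\int_\Gamma e^{t\psi}G\,dz\longrightarrow\frac1{2\pi i}\int_{\arg v=\pm\pi/3}e^{\sigma^2v^2/2}\,dv=\frac1{\sigma\sqrt{2\pi}}.$$
The last equality follows by rotating the rays onto the imaginary axis.

Next, $(e^{t\psi}G)'=(t\psi'-x-w)e^{t\psi}G$, and $e^{t\psi}G=O(e^{-c\sqrt t})$ at the endpoints of $\Gamma$. Since $(x+w)/t\sim\sigma^2\lambda$, it follows that
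$$\frac1{2\pi i}\int_\Gamma\frac{2D}{\sigma^2}\psi'e^{t\psi}G\,dz=\frac{2\lambda}{\sigma\sqrt{2\pi t}}(D+o(1)).\tag{13}$$

**Step 3: the reflected term.** For $0\le b\le\log t$, we claim that
$$\int_\Gamma e^{(z-z^*)b}A_t(z^*)G(z)\,dz\quad\text{is negligible.}\tag{14}$$
Deform $\Gamma$ into the vertical segment joining its endpoints. On that segment $|z|\le2\eta$ and $|\arg z|\le\pi/3$, so (7) applies. Also $|G|\le e^{-r_0(x+w)/2}$ there. The integral is therefore $O(t^Ce^{-ct^{1/3}})$.

**Step 4: the case $x\ge\sqrt t$.** By (14) with $b=0$, we may replace $A_t$ by $\nabla A_t$. Here $\ell_u\ge\sqrt t$ and $\lambda\ge ct^{-1/2}$, so (12) gives
$$\int_\Gamma|z|^nP_u\,|dz|\le C\lambda^nt^{-1/2}e^{-cu\lambda^2},\qquad n=1,2,3.$$
By (9) and (11), the difference from (13) is at most $C\lambda t^{-1/2}(\lambda+t^{-1/5}+\lambda^{2/5})$. This is negligible.

**Step 5: the case $x<\sqrt t$.** Now $\lambda\le Ct^{-1/2}$. Choose $T$ with $T\le t<2T$, and put
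$$s=T/2,\qquad b=b_T,\qquad Y_u(z)=e^{-zb}(L_u(z)-L_s(z)).$$
Lemma 4(c) says that $\|Y_u\|\le\varepsilon_Te^{-b}$ for $s\le u\le t$.

From (4) at $z$, subtract $e^{(z-z^*)b}$ times (4) at $z^*$. The result is
$$A_t(z)-e^{(z-z^*)b}A_t(z^*)=J_1+J_2+J_3,$$
where
$$\begin{aligned}
J_1&=e^{(t-s)\psi(z)}\,\nabla A_s(z),\\
J_2&=e^{(t-s)\psi(z)}\big(1-e^{(z-z^*)b}\big)A_s(z^*),\\
J_3&=e^{zb}\Big(\nabla Y_t(z)+\psi(z)\int_s^te^{(t-u)\psi(z)}\nabla Y_u(z)\,du\Big).
\end{aligned}$$
By (14), it suffices to integrate these three terms against $G$. Since $\lambda b\to0$, any factor $e^{C|z|b}$ is absorbed by (12).

For $u\le s\le t/2$ we have $\ell_u\ge\sqrt t/2$, and hence
$$\int_\Gamma|z|^ne^{C|z|b}P_u\,|dz|\le Ct^{-(n+1)/2},\qquad n=1,2,3.$$
By (9) at time $s\asymp t$, the contribution of $J_1$ differs from (13) by
$$O\big(t^{-3/2}+t^{-1}t^{-1/5}+t^{-2}t^{4/5}\big)=O(t^{-6/5}).$$
By (7), $|J_2G|\le C|z|\,b\,e^{C|z|b}s^{-1/3}P_s$. So $J_2$ contributes $O(t^{-4/3}\log t)$. Both errors are negligible.

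For $J_3$ we use $\ell_u\ge x$. By (8) and (12),
$$|J_3G|\le C\varepsilon_Te^{-b}\,|z|\,e^{-crx}\big(1+|z|^2\min(t,r^{-2})\big).$$
Here $|z|^2\min(t,r^{-2})\le2\lambda^2t+2\le C$, and $|z|\le\lambda+r\le C/x+r$. Thus $J_3$ contributes at most $C\varepsilon_Te^{-b}x^{-2}$. Finally,
$$e^{-b}=T^{-1/2}h(T)^3\le Ct^{-1/2}h(t)^3\le Ct^{-3/2}x^3.$$
The contribution of $J_3$ is therefore at most $C\varepsilon_Txt^{-3/2}$, which is negligible. ∎

## 6. Proof of Theorem 2, part 1

We keep the sequence $(t,\lambda)$ of Section 5.

**Band-limited functions.** Let $\phi$ be a Schwartz function whose transform $\hat\phi(\xi)=\int\phi(w)e^{-i\xi w}dw$ has compact support. Choose $B>1$ and an even function $\chi\in C_c^\infty((-B,B))$ equal to $1$ on $[-1,1]\cup\operatorname{supp}\hat\phi$. Fourier inversion gives
$$\frac{2\lambda}{\sigma\sqrt{2\pi t}}\Lambda_{t,\lambda}(\phi)=\int\phi(w)\,\Theta(w)\,dw,\qquad\Theta(w)=\frac1{2\pi}\int\chi(\xi)\,(A_tG)(\lambda+i\xi)\,d\xi.\tag{15}$$
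By (10), $|\Theta(w)|\le CW_t(\lambda)\le C$. So the region $|w|>t^{1/10}$ contributes $O(t^{-2})$ to (15).

Let $|w|\le t^{1/10}$. Since $\chi(\xi)=-\int_1^B\chi'(v)\mathbf 1_{|\xi|\le v}\,dv$, we have
$$\Theta(w)=-\int_1^B\chi'(v)\Big(\frac1{2\pi i}\int_{\lambda-iv}^{\lambda+iv}A_tG\,dz\Big)dv.\tag{16}$$

Choose $r_0\le\eta$ so small that $\Re\psi<0$ on the compact set
$$H=\{q+i\xi:\ 0\le q\le r_0/2,\ \ \sqrt3\,r_0/2\le|\xi|\le B\}.$$
For $|\xi|\le\eta$ this follows from (6) with $\lambda=0$. For $|\xi|\ge\eta$ it follows, for small $r_0$, from (A3) and continuity. By (5), $A_t$ is bounded on a neighbourhood of $H$, uniformly in $t$. By Cauchy's estimates, each derivative of $A_t$ is bounded on $\lambda+H$, uniformly in $t$ and in small $\lambda$.

Deform the inner path in (16) into the union of three parts:

* the wedge $\Gamma$;
* the two vertical segments joining the endpoints of $\Gamma$ to $\lambda+r_0/2\pm iv$;
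* the two horizontal segments joining these points to $\lambda\pm iv$.

The four segments lie in $\lambda+H$. The vertical ones contribute $O(e^{-cx})$. Up to constant factors, the horizontal ones contribute
$$e^{-t\psi(\lambda)}\int_0^{r_0/2}e^{-q(x+w)}\int_1^B\chi'(v)A_t(\lambda+q\pm iv)\,e^{\mp iv(x+w)}\,dv\,dq.$$
Four integrations by parts in $v$, which produce no boundary terms, bound this by $Cx^{-4}\le Ct^{-4/3}$.

Since $-\int_1^B\chi'=1$, Proposition 5 now gives
$$\Theta(w)=\frac{2\lambda}{\sigma\sqrt{2\pi t}}(D+o(1))$$
uniformly in $|w|\le t^{1/10}$. By (15), $\Lambda_{t,\lambda}(\phi)\to D\int\phi$.

**General test functions.** We use a classical device from proofs of the local limit theorem (see [Br, Chapter 10]). Suppose $|\phi(w)|\le Ce^{-c|w|}$. Take a nonzero Schwartz function $\kappa\ge0$ with $\hat\kappa\in C_c^\infty$, and put $\phi_0=\kappa*e^{-c|\cdot|}$. Then $\hat\phi_0\in C_c^\infty$ and $\phi_0(w)\ge c'e^{-c|w|}$ for some $c'>0$.

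The previous case applies to $\phi_0(w)e^{i\xi w}$ for every real $\xi$. By Lévy's continuity theorem, the finite measures $\phi_0\Lambda_{t,\lambda}$ converge weakly to $D\phi_0(w)\,dw$. The function $\phi/\phi_0$ is bounded and almost everywhere continuous, so integrating it gives the result. ∎

## 7. Proof of Theorem 2, part 2

Constants in this section are deterministic. The function $\phi$ dominates a positive multiple of the indicator of a bounded open interval $J$, so we may take $\phi=\mathbf 1_J$.

Put $\mu_t=\sum_je^{-V_j(t)}\delta_{V_j(t)}$, and fix $C_1>0$. When $0<x=t\psi'(\lambda)\le C_1\sqrt t$ and $t$ is large, both $\lambda x$ and $t\psi(\lambda)$ are bounded. In that range,
$$\Lambda_{t,\lambda}(\mathbf 1_J)\asymp t^{3/2}x^{-1}\mu_t(x+J).\tag{17}$$
Apply part 1 with $t^{1/15}$ in place of $h$, and recall that $\mathbb P(D>0)>0$. We obtain $\delta>0$ such that, for all large $u$,
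$$\inf_{u^{2/5}\le y\le C_1\sqrt u}\mathbb P\big(\mu_u(y+J)\ge\delta yu^{-3/2}\big)\ge\delta.\tag{18}$$

**Low particles.** Assume $I(h)=\infty$, and put
$$U(t)=1+\int_1^t\frac{dv}{v\,h(2v)^3},\qquad g(t)=\log\big(h(2t)^3U(t)\big).$$
Both functions increase to infinity, and $\int^\infty dt/(te^{g(t)})=\int^\infty U'/U=\infty$. Apply (F4) to $g$ and also to $2\log\log t$. Almost surely on survival, infinitely many integers $k$ satisfy
$$0\le\tfrac12\log k-2\log\log k\le V_*(k)\le\tfrac12\log k-g(k).$$
Every such large $k$ belongs to the deterministic set $\mathcal K=\{k:h(2k)\le\log k\}$. So, almost surely on survival, the event
$$B_k=\{0\le V_*(k)\le\tfrac12\log k-g(k)\}$$
occurs for infinitely many $k\in\mathcal K$.

**Their descendants.** For large $k\in\mathcal K$ define
$$u=\lceil k^{2/3}h(2k)^2\rceil,\qquad t=t_k=k+u\le2k,\qquad x=t\psi'(\lambda_t).$$
Since $x\asymp t^{1/3}h(t)$, we have $ck^{1/3}\le x\le C_1\sqrt u$ for a suitable fixed $C_1$. Also $u^{2/5}=o(k^{1/3})$. Hence, on $B_k$, the number $y=x-V_*(k)$ is at least $x/2$ and lies in the range of (18).

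Apply (18) to the descendants of a lowest particle at time $k$. On $B_k$, with conditional probability at least $\delta$ given $\mathcal F_k$,
$$\mu_t(x+J)\ge e^{-V_*(k)}\delta yu^{-3/2}\ge\frac{h(2k)^3U(k)}{\sqrt k}\cdot\frac{\delta x}{2u^{3/2}}\ge c\,U(k)\,x\,t^{-3/2}.$$
By (17), this implies the event $E_k=\{\Lambda_{t_k,\lambda_{t_k}}(\mathbf 1_J)\ge c'U(k)\}$, for a fixed $c'>0$.

Fix $n$, and let $E$ be the union of the $E_k$ over $k\in\mathcal K$ with $k\ge n$. Almost surely on survival, $\mathbb P(E\mid\mathcal F_k)\ge\delta$ for infinitely many $k$. By Lévy's zero–one law, $E$ occurs almost surely on survival. Since $n$ is arbitrary and $U(k)\to\infty$, part 2 follows. ∎

## 8. Applications

### Proof of Theorem 1

**The hypotheses.** Use the partition-valued version of the fragmentation, which carries the genealogy. Put $\theta=\bar p+1$ and
$$V_j(t)=-\theta\log X_j(t)-t\Phi(\bar p).$$
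Then (A1) is the fragmentation property. There is no extinction, since mass is conserved. We have
$$A_t(z)=e^{(1-z)t\Phi(\bar p)}\sum_jX_j(t)^{(1-z)\theta}.$$
Choose $\rho\le1/4$ with $(1-\rho)\theta>1$. The ranked masses are right-continuous and satisfy $X_j(t)\le1/j$. Hence (A2) follows by dominated convergence.

The identity $\mathbb E\sum_jX_j(t)^{q+1}=e^{-t\Phi(q)}$ (see [BR]) extends analytically to $\Re q>0$. It gives
$$\psi(z)=(1-z)\Phi(\bar p)-\Phi(\bar p-\theta z).$$
Thus $\psi(0)=\psi'(0)=0$ and $\sigma^2=\theta^2|\Phi''(\bar p)|>0$. Because $\nu$ is non-geometric, for $\xi\ne0$ we have
$$\Re\psi(i\xi)=-\int\sum_js_j^\theta\big(1-\cos(\theta\xi\log s_j)\big)\,\nu(d\mathbf s)<0 .$$
So (A3) holds.

**Parts 2 and 3.** For $p=\bar p-\theta\lambda$ we have
$$W_t(\lambda)=M(p,t),\qquad D=-\theta M'(\infty),\qquad V_j(t)-t\psi'(\lambda)=-\theta\big(\log X_j(t)+t\Phi'(p)\big).$$
Part 3 follows from Theorem 2, part 3, and (F3).

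Put $\phi_\lambda(w)=f(-w/\theta)e^{(1-\lambda)w}$. This equals $(1+O(\lambda))\phi_0(w)$ uniformly in $w$. Substituting in the definition of $R_t$, we find that almost surely, as $\lambda\downarrow0$ and uniformly in $t$,
$$R_t(p)=\frac{2\lambda}{W_\infty(\lambda)}\cdot\frac{\sqrt{\psi''(\lambda)}}\sigma\cdot\frac{\Lambda_{t,\lambda}(\phi_\lambda)}{\int\phi_\lambda}=(1+o(1))\frac{\Lambda_{t,\lambda}(\phi_0)}{D\int\phi_0}.\tag{19}$$
Part 2 now follows from Theorem 2, part 2.

**Absence of zeros.** We use a standard argument for multiplicative cascades, which I know from work of Barral. By [BR], $M(\cdot,\infty)$ is continuous with mean $1$. For a compact interval $K\subset(\underline p,\bar p)$, let $q(K)$ be the probability that it has a zero in $K$.

Each fragment at time $1$ generates an independent copy $M^{(j)}$, and
$$M(p,\infty)\ge e^{\Phi(p)}X_j(1)^{p+1}M^{(j)}(p,\infty).$$
Hence $q(K)\le\mathbb E[q(K)^N]$, where $N$ is the number of fragments at time $1$. Since $N\ge1$ and $\mathbb P(N\ge2)>0$, we get $q(K)\in\{0,1\}$.

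Suppose $q(K)=1$. Repeated bisection gives nested intervals with $q=1$ that shrink to a deterministic point $p$. By continuity $M(p,\infty)=0$ almost surely, which contradicts $\mathbb EM(p,\infty)=1$. So $q(K)=0$.

**Part 1.** Work on the intersection of the almost sure events above. Take $t_n\to\infty$ and $p_n\in[p_0,p(t_n)]$. Passing to a subsequence, assume that $p_n$ converges. If the limit is below $\bar p$, then $R_{t_n}(p_n)\to1$ by the Bertoin–Rouault theorem and the absence of zeros. If the limit is $\bar p$, the same conclusion follows from (19) and Theorem 2, part 1. ∎

### Proof of Corollary 3

Here (A1)–(A3) hold with $\psi(z)=z^2/2$, so $\sigma=1$ and $\lambda=x/t$. The ratio in the statement equals $\Lambda_{t,\lambda}(\phi_\lambda)$, where now $\phi_\lambda(w)=e^{(1-\lambda)w}\mathbf 1_{w\le0}$. For $\lambda\le\delta<1$ we have $\phi_0\le\phi_\lambda\le\phi_\delta$. Apply Theorem 2 to $\phi_0$ and $\phi_\delta$, and let $\delta\downarrow0$. ∎

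### Discrete time

Theorem 2 also holds, with integer $t$, for a branching random walk such that $\mathbb E[A_1(\pm\rho)^2]<\infty$ and $m(z)=\mathbb EA_1(z)$ satisfies
$$m(0)=1,\qquad m'(0)=0,\qquad m''(0)=\sigma^2>0,\qquad|m(i\xi)|<1\quad(\xi\ne0).$$
Put $\psi=\log m$ near $0$, and $L_t=A_t-1-(m-1)\sum_{u<t}A_u$. Formula (4) becomes
$$A_t=m^{t-s}A_s+(L_t-L_s)+(m-1)\sum_{u=s}^{t-1}m^{t-1-u}(L_u-L_s),$$
and (5) changes in the same way. Near $0$ we have $(m-1)/m=O(|z|^2)$. All estimates therefore hold with sums in place of time integrals and $(1+u)^{-1/5}$ in place of $u^{-1/5}$. In Section 6, read $|m|<1$ for $\Re\psi<0$. Section 7 already uses only integer times.
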